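\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\vv}{\mathbf v}
\newcommand{\e}{\varepsilon}
\newcommand{\lN}{\lambda^{\mathcal N}}
\newcommand{\lD}{\lambda^{\mathcal D}}
\newcommand{\Sf}{\mathcal S_{\rm flat}}
\newcommand{\Si}{\mathcal S_\infty}

\begin{document}
\title{\bf Locally Generic Non-convergence of the Principal Eigenvalue of an Elliptic Operator with Large Advection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda(s)$ be the principal eigenvalue of
\[
-\Delta\varphi-2s\,\vv\cdot\nabla\varphi+c\,\varphi=\lambda(s)\varphi
\]
in a bounded smooth domain $\Omega\subset\mathbb R^d$. Bai, Xu, Zhang and Zhou designed a degenerate field $\vv$ for which $\lambda(s)$ has no limit as $s\to+\infty$. We prove that the absence of a limit is not exceptional. For every $d\ge4$, every such domain, every non-constant $c$ and every finite $r\ge 1$, there is a non-empty open set of $C^r$ vector fields in which the generic field gives no limit. For these fields $\lambda(s)$ oscillates forever between values as close as we please to $\min c$ and $\max c$. The result holds simultaneously for Neumann, Robin and Dirichlet boundary conditions.

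\medskip
\noindent\textbf{AMS (2020) Subject Classification}: 35P15, 35B25, 37C20, 37G25, 60J60.
\end{abstract}

\section{Introduction}

The principal eigenvalue of an advection--diffusion operator governs the persistence of populations and the speed of fronts in a moving medium. A basic question is whether it approaches a definite value when the advection becomes strong. We consider
\begin{equation}\label{eq}
-\Delta\varphi-2s\,\vv\cdot\nabla\varphi+c\,\varphi=\lambda(s)\varphi\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\mathbb R^d$ is a bounded smooth domain with outward normal $\mathbf n$, and $c\in C(\bar\Omega)$. Put $c_*=\min c$ and $c^*=\max c$. Under the Neumann condition, $c_*\le\lambda(s)\le c^*$.

The limit as $s\to+\infty$ is known to exist for several classes of fields. Berestycki, Hamel and Nadirashvili \cite{BHN} treated divergence free fields tangent to the boundary; see Liu and Lou \cite{LL} for the Robin condition. Chen and Lou \cite{CL} treated non-degenerate gradient fields, and Peng and Zhou \cite{PZ} degenerate fields with finitely many sign changes on an interval. Liu, Lou and Zhou \cite{LLZ} found the limit for planar fields with $\vv\cdot\mathbf n<0$ on $\partial\Omega$, under a non-degeneracy hypothesis on the limit sets.

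In the other direction, Bai, Xu, Zhang and Zhou \cite{BXZZ} constructed a continuous gradient field for which there is no limit. It vanishes on an annulus and oscillates infinitely often next to it. Zhang \cite{Zh} recently gave a counterexample for small diffusion. The example of \cite{BXZZ} is atypical. By \cite{CL}, convergence holds for a generic gradient field. By \cite{LLZ} and Peixoto's theorem \cite{Pe}, it holds for an open and dense set of inward planar fields. One may therefore hope that some generic non-degeneracy condition ensures convergence in every dimension. We show that no such condition exists.

To state the result we need a definition and two hypotheses.

\begin{definition}
Let $\mathfrak X^r$ be the Banach space of $C^r$ vector fields on $\bar\Omega$. A field is \emph{inward} if $\vv\cdot\mathbf n<0$ on $\partial\Omega$. We write $\lN(s,\vv)$ and $\lD(s,\vv)$ for the principal eigenvalues of \eqref{eq} under the Neumann and the Dirichlet condition.
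\end{definition}

\noindent\textbf{(H1)} $d\ge4$.\\
\textbf{(H2)} $c$ is not constant.

\medskip
By the maximum principle, the eigenvalue for a Robin condition with non-negative coefficient lies between $\lN$ and $\lD$.

\begin{theorem}\label{main}
Assume (H1) and (H2). Let $r\ge1$ be an integer and $0<\eta<(c^*-c_*)/2$. There are a non-empty open set $\mathcal U\subset\mathfrak X^1$ of inward fields and a dense $G_\delta$ subset $\mathcal R$ of $\mathcal U\cap\mathfrak X^r$, for the $C^r$ topology, such that every $\vv\in\mathcal R$ satisfies
\[
\liminf_{s\to+\infty}\lD(s,\vv)\le c_*+\eta,\qquad
\limsup_{s\to+\infty}\lN(s,\vv)\ge c^*-\eta .
\]
In particular, under each of the three boundary conditions, every number in $[c_*+\eta,c^*-\eta]$ is a subsequential limit of $\lambda(s)$.
\end{theorem}

By the Kupka--Smale theorem we may also require that all equilibria and periodic orbits of $\vv\in\mathcal R$ are hyperbolic, with transverse invariant manifolds. As explained above, the theorem fails for $d=2$. We do not decide the cases $d=3$ and $r=\infty$.

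We outline the proof. In Section 2 we build flows whose return map acts, up to a very strong contraction, as a non-injective map of the plane. The potential is small where this map strongly expands area and large elsewhere. So $\lambda(s)$ can be small only if the associated diffusion expands area for a long time without escaping. In Section 3 we show that this is impossible for a fixed $C^\infty$ field and large $s$. In Section 4 we make it possible, at a large value of $s$, by a $C^r$-small perturbation. The perturbed flow cuts the cloud of diffusing particles into many pieces, sends them along different homoclinic orbits, and stacks them on top of each other. Stacking compensates for the growth of area, and the mass lost in cutting is $O(s^{-2})$ per cycle. Section 5 combines the two estimates by Baire's theorem, which takes the place of the alternating construction in \cite{BXZZ}.

Several tools come from dynamical systems. We use the blenders and robust tangencies of Bonatti and D\'iaz \cite{BD1,BD2}, and the method of Gonchenko, Turaev and Shilnikov \cite{GTS} for raising the order of a tangency. Area expansion with overlaps appears in Tsujii's solenoids \cite{Ts}. Perturbations near tangencies were used in \cite{CV,KS,KNS} to prescribe the statistics of contracting wandering domains. Those results concern dense sets of deterministic systems, and contracting domains cannot produce the small values of $\lambda(s)$ needed here. Section 3 uses Yomdin's subdivision of curves \cite{Yo}, in the spirit of Burguet's construction of SRB measures \cite{Bu}. Our repeated cutting imitates the cascaded synchronizers of digital circuits.

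\section{Preliminaries}

Principal eigenvalues are $1$-Lipschitz in $c$ for the uniform norm, so we may assume that $c$ is smooth. Put $\bar c=c^*-c_*$. Choose $0<\omega\le\eta^2/(200\bar c^2)$ with $1/\omega\in\mathbb N$, and a multiple $\Lambda$ of $100$ with $\Lambda^\omega\ge100^{10r}$. Set
\begin{equation}\label{const}
J=8000r+17,\quad A=\frac{32000\,rJ\bar c}{\eta},\quad A'=\frac{6\bar cA}{\eta},\quad
\kappa=\frac{\eta\log\Lambda}{16\bar cA},\quad \delta=\frac{\omega}{8000r(J+3)} .
\end{equation}
The letter $C$ denotes constants independent of the asymptotic parameters. We use basic hyperbolic theory (cone fields, graph transforms, Lyapunov norms) as in \cite{KH}.

\subsection*{The model map}

Write $\xi=(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{d-3}$ and $Q=\{|x|\le3,\ |y|\le13,\ |z|\le1\}$. For $-i_0\le i\le r$ define the \emph{slab} $K_i=Q\cap\{|u|\le3\}$, where $u=\Lambda y-7i$. Let $K=\bigcup K_i$ and $z_i=(i/\Lambda,0,\dots,0)$. On $K_i$ put
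\[
F_0(\xi)=\begin{cases}
\big(\mu_ix+a_i,\ (-1)^iu,\ \Lambda^{-4}R_iz+z_i\big),& i\le0\quad(\text{\emph{affine} slabs}),\\
\big(u/\Lambda,\ u^2-x,\ \Lambda^{-4}z+z_i\big),&1\le i\le r\quad(\text{\emph{fold} slabs}),
\end{cases}
\]
where $R_i$ is orthogonal with determinant $(-1)^i$. A \emph{family of ratio $\mu$} is a set of affine slabs with $\mu_i=\mu$, one for each $a_i\in\mu\mathbb Z\cap[-1,1]$. The affine slabs are:
\begin{itemize}
\item the \emph{neutral} slab $K_0$, with $\mu_0=\Lambda^{-1}$ and $a_0=0$;
\item one \emph{dissipative} slab, with $\mu_i=\Lambda^{-2}$ and $a_i=0$;
\item one \emph{covering} family, of ratio $100/\Lambda$;
\item $\Lambda/100$ \emph{label} families, each of ratio $1/2$.
\end{itemize}
Thus $i_0=7\Lambda/100+2$ and $K\subset\{|y|<1\}$. Let $\psi$ be the logarithm of the absolute Jacobian of $F_0$ in $(x,y)$ on $K$, and let $\psi=0$ off $K$. With the obvious notation for indicator functions,
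\begin{equation}\label{psi}
\psi\ge\tfrac12(\mathbf 1_{\rm lab}-2\cdot\mathbf 1_{\rm dis})\log\Lambda .
\end{equation}

The sets $F_0(K_i)$ are disjoint cells. Facing ends of consecutive slabs are sent to the same one of the regions $\{y>5/2\}$ and $\{y<-5/2\}$. Since $d-1\ge3$, we can join these ends by disjoint tubes in those regions. All the pieces preserve orientation, so $F_0$ extends to a smooth embedding $Q\to\operatorname{int}Q$ with $F_0(Q\setminus K)\subset\{|y|>5/2\}$. As $Q$ is convex, $F_0$ extends further to the end map of an isotopy of $\mathbb R^{d-1}$ supported in a ball $\{|\xi|<R\}\supset Q$.

\subsection*{The model flow}

Let $\Omega_+=\{c>c^*-\eta/8\}$, $\Omega_-=\{c<c_*+\eta/8\}$ and $\theta_0=\eta/(16\bar c)$. Take a thin tube in $\Omega$ around a loop through $\Omega_+$ and $\Omega_-$, with coordinates $(\theta,\xi)\in\mathbb R/\mathbb Z\times\{|\xi|\le R+2\}$. Choose the coordinates so that the tube lies in $\Omega_+$ for $\theta$ outside an arc $\Theta\subset(\frac14,\frac12)$ of length $\theta_0$, and in $\Omega_-$ over a subarc $\Theta_-$ of $\Theta$.

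Let $\mathbf w$ be $\partial_\theta$ plus the generator of the isotopy, performed over $\theta\in(\frac58,\frac34)$. We slow $\mathbf w$ down in two places.
\begin{itemize}
\item Over $\Theta_-$, orbits with $\xi$ in a label slab spend an extra time in $[0,A]$. This time equals $A$ if $|x|\le2.9$, $|u|\le2$, $|z|\le0.9$. Other orbits are unaffected. Let $\mathcal Z$ be the open set where this slowing occurs.
\item Over $(\frac12,\frac58)$, orbits with $\xi$ in the dissipative slab spend an extra time $A'$. The slowing is cut off before it reaches any other slab.
\end{itemize}
Take a smooth function $V_0$ which, in the tube, depends only on $|\xi|$, vanishes for $|\xi|\le R$, and has positive radial derivative for $|\xi|>R$. Extend it to $\bar\Omega$ with $\partial_{\mathbf n}V_0>0$ and finitely many other critical points. Move these points into $\Omega_+$ by an isotopy supported off the tube and the boundary. Put
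\[
\vv_0=-\nabla V_0+\chi(|\xi|)\,\mathbf w,
\]
where $\chi$ is a cutoff supported in $[0,R+2)$ and equal to $1$ on $[0,R+1]$. The field $\vv_0$ is inward, and its return map to $\{\theta=0\}$ equals $F_0$ on $Q$.

Choose a periodic function $V_1(\theta)$ with $V_1'\le\eta/8$ everywhere and $V_1'=-\bar c$ on $\Theta$. On $\{\nabla V_0=0\}\setminus\mathcal Z$ we have $c-\vv_0\cdot\nabla(\chi V_1)\ge c^*-\eta/4$. Also $\vv_0\cdot\nabla V_0=-|\nabla V_0|^2$. By compactness, $\Psi=CV_0+\chi V_1$ with $C$ large satisfies
\begin{equation}\label{lyap}
c-\vv\cdot\nabla\Psi\ge c^*-\eta/2\ \text{ on }\bar\Omega\setminus\mathcal Z,\qquad\partial_{\mathbf n}\Psi>0\ \text{ on }\partial\Omega,
\end{equation}
for all $\vv$ near $\vv_0$.

\subsection*{The open set}

Let $\hat Q=[-\theta_0,\theta_0]\times Q$, and define $\hat K_i,\hat K$ in the same way. Identify $Q$ with $\{0\}\times Q$, and extend $\psi$ independently of $\theta$. For $\vv$ near $\vv_0$ and $\zeta\in\hat Q$, let $\tau(\zeta)\ge\frac12$ be the time needed to go once around the tube and reach $\{\theta=0\}$, and let $P(\zeta)$ be the point reached. The return map is $F=P|_Q$. The map $P$ is $C^1$-close to $P_0(\theta,\xi)=F_0(\xi)$.

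The following properties are read off from the formula for $F_0$, and hold for every map $f$ sufficiently $C^1$-close to $P_0$. Here $\Delta$ is a tangent vector or the difference of two points of one slab $\hat K_i$, and $\Delta'$ is its image.
\begin{itemize}
\item[(P1)] $f(\hat Q)\subset\operatorname{int}\hat Q$ and $f(\hat Q\setminus\hat K)\subset\{|y|>2\}$. So an orbit that leaves $\hat K$ never returns. If $\zeta\in\hat K$ is near $F_0(Q)$ and $f(\zeta)\in\hat K$, then $\zeta$ is at a definite distance from $\partial\hat K$.
\item[(P2)] Let $\mathcal C=\{|(\theta,z)|\le|(x,y)|\}$. If $\Delta\in\mathcal C$, then $\Delta'$ lies in the thinner cone $\{|(\theta,z)|\le\frac1{10}|(x,y)|\}$ and $|\Delta'|\ge\Lambda^{-3}|\Delta|$. If $\Delta'\notin\mathcal C$, then $|\Delta'|\le2\Lambda^{-4}|\Delta|$. On $2$-planes in $\mathcal C$, the area $|dx\wedge dy|$ is multiplied by at least $e^{\psi-\kappa/2}$.
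\item[(P3)] On affine slabs $\|Df\|\le\Lambda^{1+\delta}$. Write $\Delta^\perp$ for the $(\theta,x,z)$ part of $\Delta$. The \emph{unstable cone} $\{|\Delta_y|\ge|\Delta^\perp|\}$ is invariant, and $|\Delta'_y|\ge\Lambda^{1-\delta}|\Delta_y|$ on it. If $\Delta'$ is outside this cone, then $|\Delta'^\perp|\le\mu_i\Lambda^\delta|\Delta^\perp|$. In the latter case, on covering slabs and within $Q$, the condition $|\Delta_z|<\Lambda\Delta_x$ is preserved.
\end{itemize}
A \emph{vertical curve} is a graph in $Q$ over $\{|y|\le2\}$ of slope at most $\Lambda^{-2}$. An \emph{ss-disc} is a graph in $\{|x|,|y|\le1\}$ over $\{|z|\le1\}$ of slope at most $\Lambda^{-2}$. The map $F$ also has the following properties.
\begin{itemize}
\item[(P4)] For a vertical curve $\gamma$ and an affine slab $K_i$, the set $F(\gamma\cap K_i)$ contains a vertical curve $F_i\gamma$. For each ss-disc and each family, the preimage of the disc in some slab of that family is an ss-disc. (Take $a_i$ nearest to the $x$-position of the disc.)
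\item[(P5)] The sets $F(K_i)$ are disjoint, and $F|_{K_i}$ has a $\Lambda^5$-Lipschitz inverse. There is a fixed point $p$ near $0$. Its local unstable manifold is a vertical curve, its local strong stable manifold is an ss-disc, and its local stable manifold is $C^1$-close to $\{y=0\}$. In a basis close to the standard one, $DF(p)=\operatorname{diag}(\mu_p,\Lambda_p,M)$ with $\mu_p,\Lambda_p^{-1}\in[\Lambda^{-1-\delta},\Lambda^{-1+\delta}]$ and $\|M\|\le\Lambda^{-3}$.
\end{itemize}

Along one turn of $\vv_0$ from $\zeta\in\hat Q$, the integral of $c-c^*+\eta/2$ is at least $\eta/4+\bar cA(2\cdot\mathbf 1_{\rm dis}-\mathbf 1_{\rm lab})$. By \eqref{const} and \eqref{psi}, along any path sufficiently close to this turn,
\begin{equation}\label{low}
\int\big(c-c^*+\tfrac\eta2\big)\,dt\ge-\frac{\eta}{8\kappa}\,\psi(\zeta).
\end{equation}
If in addition $\zeta$ is near $F_0(Q)$, and the turn starts and ends in $\hat K$, then
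\begin{equation}\label{up}
\int\big(c-c_*-\tfrac\eta2\big)\,dt\le2\bar c+\bar cA'\,\mathbf 1_{\rm dis}(\zeta)-\tfrac38\eta A\,\mathbf 1_{\rm lab}(\zeta).
\end{equation}

\begin{definition}
(1). $\mathcal U$ is a small open $C^1$ ball around $\vv_0$, consisting of inward fields, on which \eqref{lyap}, (P1)--(P5), \eqref{low} and \eqref{up} hold with room to spare.

(2). $\Si$ is the set of $C^\infty$ fields in $\mathcal U$.

(3). $\Sf$ is the set of $\vv\in\Si$ with two further properties. The map $F$ is $C^\infty$ linearizable at $p$. Some arc of $W^u(p)$ lies in $W^s(p)$, and its orbit visits a fold slab but no label or dissipative slab.
\end{definition}

Perturbations of $F$ can be realized by vector fields. Let $\vv\in\Si$, and let $h$ be a smooth diffeomorphism supported in $\operatorname{int}Q$ and $C^r$-close to the identity. Insert the isotopy $\mathrm{id}+t(h-\mathrm{id})$ in a flow box just after $\hat Q$. This gives $\vv_h\in\Si$ with
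\begin{equation}\label{realize}
\text{return map }F\circ h,\qquad\|\vv_h-\vv\|_{C^r}\le C(\vv)\|h-\mathrm{id}\|_{C^r}.
\end{equation}

\subsection*{The diffusion}

Put $\e=1/(2s)$, and let $\mathcal X_t$ be the diffusion with generator $\e\Delta+\vv\cdot\nabla$, reflected or killed at $\partial\Omega$. If $\varphi>0$ is the corresponding principal eigenfunction, then
\begin{equation}\label{FK}
\exp\Big(-\e\int_0^t\big(c(\mathcal X_{t'})-\lambda\big)\,dt'\Big)\varphi(\mathcal X_t)\quad\text{is a non-negative martingale.}
\end{equation}
Extend $\vv$ to $\mathbb R^d$ with compact support. For a Brownian motion $\mathcal W$ on $[0,1]$, define a random map by $f(\zeta)=\mathcal Y_1$, where
\[
\mathcal Y_t=\zeta+\tau(\zeta)\int_0^t\vv(\mathcal Y_{t'})\,dt'+\sqrt{2\e\tau(\zeta)}\,\mathcal W_t .
\]
By scaling, this is the diffusion run from $\zeta$ for the time $\tau(\zeta)$. Independent copies $f_j$ give a chain $\zeta_{j+1}=f_j(\zeta_j)$, which represents $\mathcal X$ at successive stopping times as long as the chain stays in $\hat Q$ and the path stays in the tube. Call $f$ \emph{good} if $\sup|\mathcal W|\le\log(1/\e)$. This fails with probability smaller than any power of $\e$.

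\begin{lemma}\label{noise}
Let $\vv\in\Si$. The law of $f(\zeta)$ has density at most $C\e^{-d/2}$. If $f$ is good, the path stays within $C\sqrt\e\log(1/\e)$ of the orbit of $\zeta$, and $\|f-P\|_{C^q}\le C_q\sqrt\e\log(1/\e)$ for every $q$.

If $\vv_m\to\vv$ in $C^1$ and $\e_m\to0$, the first two bounds are uniform in $m$, and the good maps of $(\vv_m,\e_m)$ converge to $P$ in $C^1$.
\end{lemma}

\begin{proof}
The density bound is Nash's estimate \cite{Na}. In its proof the drift enters only through $\sup|\operatorname{div}\vv|$. The other assertions follow from Gronwall's inequality, applied to the integral equation and to its derivatives in $\zeta$.
\end{proof}

\section{Lower bound of the principal eigenvalue for $\vv\in\Si$}

\begin{theorem}\label{lower}
If $\vv\in\Si$, then $\displaystyle\liminf_{s\to+\infty}\lN(s,\vv)\ge c^*-\tfrac34\eta$.
\end{theorem}

Fix $\vv\in\Si$. Put $n=\lceil4\kappa^{-1}\log(1/\e)\rceil$ and $b=\kappa/16$. Choose $N$ with $2^{1/N}\le e^{b/4}$, an integer $L>\operatorname{Lip}(P^N)+1$, and $q\ge3$ with $2^q\ge2L$. A sequence of maps $(f_j)_{j\ge0}$ is \emph{admissible} if $\|f_j-P\|_{C^q}\le e^{-bn}$ for all $j$. Good maps satisfy this bound for small $\e$. Write $f^j=f_{j-1}\circ\dots\circ f_0$. A point $\zeta$ has the \emph{itinerary} $(i_0,\dots,i_{l-1})$ if $f^j\zeta\in\hat K_{i_j}$ for $j<l$.

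The plan is to show that rare itineraries carry little mass, while area expansion forces an itinerary to be rare.

A $C^2$ curve $\gamma:[0,1]\to F(Q)$ is \emph{confined} if $F^j\gamma\subset K$ for all $j\ge0$. By connectedness, all its points then have the same itinerary. A parameter $t$ is \emph{expanding} if $\gamma(t)$ is Lyapunov regular for $F$ and $\gamma'(t)$ has a positive exponent. By the Oseledets--Pesin theorem \cite[Supplement]{KH}, regular points have full measure for every invariant probability. Along a regular orbit there are, for each $a>0$, Lyapunov norms
\begin{equation}\label{norms}
|\cdot|\le\|\cdot\|_j\le C_0e^{aj}|\cdot|
\end{equation}
in which each exponent is realized at every step up to an error $a$. The constant $C_0$ depends measurably on the point.

\begin{lemma}\label{second}
Let $\gamma$ be confined. For almost every expanding $t$, the second Lyapunov exponent at $\gamma(t)$ is negative.
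\end{lemma}

\begin{proof}
By (P2), the vectors whose iterates never enter $\mathcal C$ form a contracted subspace $E^{ss}$ of codimension two in $\mathbb R^{d-1}$. The quotient by $E^{ss}$ carries the two largest exponents. On the thinner cone, the quotient norm is comparable to the Euclidean norm.

Suppose that the second exponent is non-negative on a set $G$ of expanding parameters of positive measure. Shrink $G$ and replace $\gamma$ by an iterate. We may then assume that on $G$ the positive exponents exceed some $2\chi>0$, and that $\gamma'$ lies in the thinner cone. Let $\vartheta=\chi/(2d)$ and $a=\vartheta/10$. We may also assume that $C_0$ is bounded on $G$, and that the component of $\gamma'$ in the spaces of positive exponent is bounded below.

Classify $t\in G$ by the interval of length $e^{-\vartheta n}$ containing $t$ and by the cube of side $e^{-\vartheta n}$ containing $F^n\gamma(t)$. There are at most $Ce^{\chi n/2}$ classes. So one class contains $t,t'$ with $|t-t'|\ge C^{-1}e^{-\chi n/2}$. The differences $\Delta_j=F^j\gamma(t')-F^j\gamma(t)$ lie in $\mathcal C$, and $\Delta_{j+1}=DF\,\Delta_j+O(|\Delta_j|^2)$.

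Both quotient exponents are non-negative. Backward induction in the quotient norms therefore gives $\|\Delta_j\|_j\le e^{2a}\|\Delta_{j+1}\|_{j+1}$ and $|\Delta_j|\le e^{-\vartheta n/2}$ for all $j\le n$. The quadratic terms are thus exponentially small relative perturbations. The cone around the spaces of positive exponent which contains $\Delta_0$ is then preserved, and its vectors grow at rate at least $e^\chi$. Hence $|\Delta_n|\ge C^{-1}e^{(\chi/2-a)n}$, which is absurd for large $n$.
\end{proof}

\begin{lemma}\label{shadow}
Let $\gamma$ be confined, with almost every parameter expanding, and let $\beta>0$. There is a $C^2$ neighbourhood $\mathcal O$ of $\gamma$ with the following property. For large $n$, every admissible sequence and every $\tilde\gamma\in\mathcal O$, a set of parameters of $\tilde\gamma$ of measure at least $1-\beta$ has a common itinerary of length $n$.
\end{lemma}

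\begin{proof}
Write $\zeta_j=P^j\gamma(t)$ and $w_j=(P^j\gamma)'(t)$. Let $E^s_j$ be the sum of the stable space and $\ker DP$ at $\zeta_j$. By Lemma \ref{second} we can choose $\chi\in(0,1)$, then $a=\min(\chi,b)/20$, and then $C_0$ and a compact set $G\subset(0,1)$ with $|G|>1-\beta/2$, so that the following holds for $t\in G$. We have $|w_0|\ge1/C_0$, and there are norms \eqref{norms}, additive on $\mathbb R^d=\mathbb Rw_j\oplus E^s_j$, in which $DP$ expands the first summand by at least $e^\chi$ and contracts the second by at least $e^{-\chi}$.

Let $\rho>0$ be small; constants below do not depend on it. Let $\|\tilde\gamma-\gamma\|_{C^2}<\rho^3$. For $t\in G$, decompose
\[
f^j\tilde\gamma(\tilde t)-\zeta_j=e_j+s_j\in\mathbb Rw_j\oplus E^s_j .
\]
Let $I(t)$ be the set of $\tilde t$ near $t$ with $\|e_j\|_j\le\rho e^{-3aj}$ for all $j\le n$. On the $\|\cdot\|_j$-ball of radius $2\rho e^{-3aj}$ about $\zeta_j$, the derivative $Df_j$ differs from $DP(\zeta_j)$ by at most $C\rho e^{-2aj}$ in the Lyapunov norms. By the graph transform, $I(t)$ is an interval on which $e_n$ runs monotonically through its whole allowed range, and the $j$-th image has slope at most $C\rho e^{-2aj}$. These errors are summable, so
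\begin{equation}\label{der}
|(f^n\tilde\gamma)'-w_n|\le C\rho|w_n|\quad\text{on }I(t).
\end{equation}
Put $D_j=\|e_j+s_j\|_j$. On $I(t)$ we have $\|s_0\|_0\le C\rho^3+C\rho D_0$ and
\[
\|s_{j+1}\|_{j+1}\le e^{-\chi}\|s_j\|_j+C\rho D_j+Ce^{(a-b)n},\qquad
\|e_j\|_j\le e^{-\chi}\|e_{j+1}\|_{j+1}+C\rho D_j+Ce^{(a-b)n}.
\]
Iterating the first inequality forwards and the second backwards gives
\begin{equation}\label{dist}
D_j\le C\big(\rho^3e^{-\chi j/2}+e^{(a-b)n}+\|e_n\|_n\big).
\end{equation}

Let $\mathcal P$ be the compact set of $(t,\tilde t)\in G\times[0,1]$ such that
\[
|t-\tilde t|\le\rho^2,\qquad|f^j\tilde\gamma(\tilde t)-\zeta_j|\le\rho^2e^{-4aj}\ \ (j\le n),\qquad|f^n\tilde\gamma(\tilde t)-\zeta_n|\le e^{-6an}.
\]
At the point of $I(t)$ where $e_n=0$, \eqref{dist} gives $D_n=o(e^{-6an})$. It also shows that on $I(t)$ the third condition implies the first two. By \eqref{der}, the section of $\mathcal P$ over $t$ has measure at least $2(1-C\rho)e^{-6an}/|w_n(t)|$.

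Conversely, suppose that $(t,\tilde t)$ and $(t',\tilde t)$ belong to $\mathcal P$. By \eqref{norms}, $t'$ lies in the interval $I(t)$ built from the unperturbed data $\tilde\gamma=\gamma$, $f_j=P$. By \eqref{der} for these data, the integral of $|w_n|$ over the section of $\mathcal P$ at $\tilde t$ is at most $2(1+C\rho)e^{-6an}$.

Now integrate $|w_n(t)|$ over $\mathcal P$ in both orders. The projection of $\mathcal P$ to the $\tilde t$-axis has measure at least $(1-C\rho)|G|\ge1-\beta$. By (P1), all its points have the itinerary of $\gamma$.
\end{proof}

Call a parameter $t$ of a curve \emph{rare} if, for some $l\le n$, it has an itinerary of length $l$ which is shared by a set of parameters of measure at most $e^{-bn}$.

\begin{lemma}\label{rare}
Let $\gamma_0$ be an affine segment of length at most $e^{-bn}$, within distance $e^{-bn}$ of $F(Q)$. The measure of its rare parameters tends to $0$ as $n\to\infty$, uniformly in $\gamma_0$ and in the admissible sequence.
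\end{lemma}

\begin{proof}
\textbf{Step 1:} (Subdivision.) Fix a small $\rho>0$. Let $\mathcal K$ be the set of curves with $\sup|\gamma^{(i)}|\le\rho$ for $1\le i\le q$. If $\gamma\in\mathcal K$ and $g$ is a composition of $N$ admissible maps, then
\[
\sup|(g\circ\gamma)^{(i)}|\le L\sup|\gamma^{(i)}|+C\rho^2 .
\]
So if we cut $g\circ\gamma$ into $2L$ equal parts and rescale each to $[0,1]$, the parts belong to $\mathcal K$. By interpolation there is $c_0>0$ such that $\sup|\gamma'|<c_0\rho$ implies $\sup|\gamma^{(i)}|\le\rho/(2L)$ for $1\le i<q$. In that case we call $\gamma$ \emph{short}, and two parts suffice because $2^q\ge2L$. Otherwise we call $\gamma$ \emph{long}.

Let $t$ be uniform in $[0,1]$. Repeating this subdivision gives nested intervals $I_j\ni t$ and curves $\gamma_j\in\mathcal K$, where $\gamma_j$ is $f^{Nj}\gamma_0|_{I_j}$ rescaled. At step $j$ there are $m_j\in\{2,2L\}$ parts. Given the past, the index $\iota_j\in\{0,\dots,m_j-1\}$ of the part containing $t$ is uniform.

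Fix $\beta\in(0,\frac12)$. Let $\sigma$ be the first $j$ at which one of the following holds:
\begin{itemize}
\item[(a)] $Nj\ge n$;
\item[(b)] the points of $I_j$ do not all have a common itinerary of length $Nj$;
\item[(c)] a proportion at least $1-\beta$ of $I_j$ has a common itinerary of length $n$.
\end{itemize}
If $|I_\sigma|\ge e^{-bn/2}$, then the rare parameters fill a proportion at most $\beta$ of $I_\sigma$. This is clear in case (c). In cases (a) and (b), the length $l$ in the definition of rarity is at most $N\sigma$. For (b) this follows from (P1), since the images of $I_\sigma$ up to time $N\sigma$ have diameter $O(\rho)$. The first $N(\sigma-1)$ symbols are common to $I_\sigma$. So at most $C$ rare itineraries meet $I_\sigma$, and their total measure is at most $Ce^{-bn}$.

Let $\ell$ be the number of $j<\sigma$ for which $\gamma_j$ is long. Then $-\log|I_\sigma|\le bn/4+\log2+\ell\log(2L)$. As $\beta$ is arbitrary, it suffices to prove that $\mathbb E\ell=o(n)$, uniformly.

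\textbf{Step 2:} (A stationary limit.) Suppose that $\mathbb E\ell/n$ is bounded below along a sequence of data with $n\to\infty$. Extend $(\gamma_j,m_j,\iota_j)$ arbitrarily to $j<0$, and consider the finite measures
\[
\nu_n(\cdot)=\frac1n\sum_{j\ge0}\mathbb P\big(j<\sigma,\ (\gamma_{j+i},m_{j+i},\iota_{j+i})_{i\in\mathbb Z}\in\cdot\,\big).
\]
The $C^2$ closure of $\mathcal K$ is compact, so a subsequence converges weakly to some $\nu$. This measure is shift invariant and gives positive mass to $\{\sup|\gamma_0'|\ge c_0\rho\}$. Under $\nu$,
\[
\gamma_{j+1}(t)=P^N\gamma_j\big((\iota_j+t)/m_j\big).
\]
The event $\{j<\sigma\}$ is determined by $I_j$. Hence, under $\nu$, the index $\iota_0$ is still uniform given the past $\mathcal F_0$, which is generated by $(\gamma_j,m_j,\iota_{j-1})_{j\le0}$. Put $t_j=\sum_{i\ge j}\iota_i/(m_j\cdots m_i)$. Then $t_0$ is uniform given $\mathcal F_0$, and
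\[
\gamma_j(t_j)=F^{Nj}\gamma_0(t_0),\qquad|\gamma_j'(t_j)|\le2^{-j}|(F^{Nj}\gamma_0)'(t_0)|\qquad(j\ge0).
\]
Because of the stopping rule (b), the orbit of $\gamma_0(t_0)$ stays in $K$ almost surely. As $t_0$ is uniform and $K$ is closed, $\gamma_0$ is confined. The law of $\gamma_0(t_0)$ is $F^N$-invariant, so this point is almost surely regular.

By Poincar\'e recurrence, the event $E=\{\limsup_{j\to\infty}|\gamma_j'(t_j)|>0\}$ has positive measure. On $E$ the parameter $t_0$ is expanding. Being shift invariant, $E$ is $\mathcal F_0$-measurable up to a null set: approximate it by a cylinder event and shift that event into the past. Therefore, almost surely on $E$, almost every parameter of $\gamma_0$ is expanding.

Choose such a curve in the support of the law of $\gamma_0$, and let $\mathcal O$ be the open neighbourhood from Lemma \ref{shadow}. Then $\nu(\gamma_0\in\mathcal O)>0$. On the other hand, for large $n$, if $\gamma_j\in\mathcal O$ and (b) fails, then (c) holds. So $\nu_n(\gamma_0\in\mathcal O)=0$, a contradiction.
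\end{proof}

\begin{lemma}[No area expansion]\label{area}
As $\e\to0$, uniformly in $\zeta_0\in\hat Q$, with probability tending to $1$ the maps $f_0,\dots,f_n$ are good and
\[
\max_{l\le n}\sum_{j=1}^l\psi(\zeta_j)<\kappa n .
\]
\end{lemma}

\begin{proof}
For large $R_1$, the point $\zeta_1$ lies with probability close to $1$ in the cube of side $R_1\sqrt\e$ centred at $P(\zeta_0)$. Its density is at most $C\e^{-d/2}$, and it is independent of the later maps. So we may fix admissible later maps, and it suffices to show that the points $\zeta_1$ violating the inequality occupy a vanishing proportion of the cube.

Fix a square section $\Pi$ of the cube parallel to the $(x,y)$-plane, and normalize its area to $1$. Group the violating points of $\Pi$ by their itinerary up to the first $l$ at which the sum reaches $\kappa n$. This itinerary exists by (P1). Let $D$ be one group. By (P2), the $(x,y)$-component of the $l$-fold composition is injective on $D$, with Jacobian at least $e^{\kappa n/2}$. Hence
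\[
|D|\le C\e^{-1}e^{-\kappa n/2}\le Ce^{-\kappa n/4}.
\]
Consider the points of $D$ at which both coordinate sections of $D$ have relative length more than $e^{-bn}$. They lie in a product set of measure at most $(e^{bn}|D|)^2\le Ce^{-\kappa n/8}|D|$. The sum of these measures over the disjoint groups tends to $0$. Every other violating point is rare on one of the two coordinate segments through it. Lemma \ref{rare} and Fubini's theorem finish the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{lower}:} Start the reflected diffusion at a maximum point of $\varphi$, and put $t_\e=n/2$. Since $|c-\lN|\le\bar c$, expanding the exponential in \eqref{FK} gives
\[
\lN\ge\frac1{t_\e}\,\mathbb E\int_0^{t_\e}c(\mathcal X_t)\,dt-C\e t_\e .
\]
Split the integral at the first visit to $\bar{\mathcal Z}$. By \eqref{lyap} and It\^o's formula for $\Psi$, the expected integral of $c-c^*+\eta/2$ before this visit is at least $-C$.

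After the visit, with probability tending to $1$, the process reaches $\hat Q$ in bounded time. It then makes at most $n$ turns before $t_\e$. By \eqref{low} and Lemma \ref{area}, the expected integral of $c-c^*+\eta/2$ over this part is at least $-\eta n/8-o(n)$. Dividing by $t_\e$ gives $\lN\ge c^*-\frac34\eta-o(1)$.\qed

\section{Upper bound of the principal eigenvalue near $\vv\in\Sf$}

\begin{theorem}\label{upper}
The set $\Sf$ is dense in $\mathcal U\cap\mathfrak X^r$. For every $\vv\in\Sf$ there are $\vv_m\to\vv$ in $C^r$ and $s_m\to+\infty$ such that $\lD(s_m,\vv_m)\le c_*+\frac34\eta$.
\end{theorem}

When $F$ is linearizable, $(X,Y,Z)$ denotes smooth coordinates on a small box $U$ around $p$, with derivative close to the identity, in which
\[
F(X,Y,Z)=(\mu_pX,\Lambda_pY,MZ).
\]
We first prove the density. The argument adapts \cite{BD2,GTS} to our model.

\begin{lemma}\label{flat}
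$\Sf$ is dense in $\mathcal U\cap\mathfrak X^r$.
\end{lemma}

\begin{proof}
Start with $\vv\in\Si$. By \eqref{realize} it suffices to perturb $F$. First make the multipliers of $p$ non-resonant. A smooth map is $C^\infty$ linearizable at such a point, by Sternberg's theorem \cite{St}. All further perturbations take place in fold slabs.

\textbf{Step 1:} (Quadratic tangencies.) Fix a fold slab. In its part $|u|\le1$, the preimage of $W^s_{\rm loc}(p)$ is a graph $x=H(y,z)$ which is $C^1$-close to $x=u^2$. In particular $|\partial_zH|<1/\Lambda$. For a vertical curve $\gamma$, let $\Gamma(\gamma)$ be the minimum of $H-x$ on $\gamma\cap\{|u|\le1\}$. It is attained at an interior point.

Let $\mu=100/\Lambda$. Write $\gamma\prec\gamma'$ if $\max_\gamma x+\mu/2\le\min_{\gamma'}x$. For every composition $F_w$ of covering branches,
\[
\gamma\prec\gamma'\quad\Longrightarrow\quad\Gamma(F_w\gamma)>\Gamma(F_w\gamma').
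\]
Indeed, take points of the two images with the same $y$. Their earlier differences never lie in the unstable cone. So by (P3) the inequality $|\Delta_z|<\Lambda\Delta_x$, which holds initially, holds at the end.

Let $\gamma_\pm=\{x=\pm1,\ z=0\}$, so that $\Gamma(\gamma_-)>0\ge\Gamma(\gamma_+)$. Order the covering branches by $a_i$. The curve $F_i\gamma_\pm$ lies near $x=a_i\pm\mu$, and therefore
\[
F_{\rm first}\gamma_-\prec\gamma_-,\qquad F_{i+1}\gamma_-\prec F_i\gamma_+,\qquad\gamma_+\prec F_{\rm last}\gamma_+ .
\]
Suppose that $\Gamma(F_w\gamma_-)>0\ge\Gamma(F_w\gamma_+)$. Then the same holds for $F_wF_i$, where $i$ is the last index with $\Gamma(F_wF_i\gamma_-)>0$. So it holds for arbitrarily long words $w$. By (P3), $F_w$ contracts distances between vertical curves exponentially. Hence $\Gamma(F_wW^u_{\rm loc}(p))\to0$.

A small translation in $x$ inside the fold slab now creates a homoclinic tangency, and another small perturbation makes it quadratic. Its orbit visits this fold slab once, and otherwise only neutral and covering slabs. We do this independently in each of the $r$ fold slabs.

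\textbf{Step 2:} (Raising the order.) Suppose that $\nu<r$, and that a homoclinic orbit visits each of the first $\nu$ fold slabs once and no other fold slab. Suppose that near one of its points in $U\cap\{Y=0\}$, the manifold $W^u(p)$ is a curve $(X(t),Y(t),Z(t))$ with $Y(t)=\alpha t^{\nu+1}+O(t^{\nu+2})$. Step 1 gives this for $\nu=1$. After a small perturbation, $\alpha\ne0$. By (P2), $X'(0)\ne0$.

Consider the quadratic tangency through the fold slab $\nu+1$, near one of its points on the $Y$-axis. There the tangent space of $W^s(p)$ contains $\partial_Y$ and $E^{ss}$, so it does not contain $\partial_X$. By the Morse lemma with parameters, $W^s(p)$ has the local equation
\[
X=G_0(Z)\pm\phi(Y,Z)^2,\qquad\partial_Y\phi\ne0 .
\]
For large $\ell$, perturb $F$ in that fold slab so as to translate this hypersurface in $X$ by the small amount $\mu_p^\ell X(0)-G_0(M^\ell Z(0))$. The point $(X(t),w,Z(t))$ is then mapped onto it by $F^\ell$ if
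\[
\phi\big(\Lambda_p^\ell w,M^\ell Z(t)\big)^2=\mu_p^\ell\,\phi_\ell(t).
\]
Here $\phi_\ell(0)=0$, and $\phi_\ell\to\pm(X(t)-X(0))$ in $C^\infty$ because $\|M\|<\mu_p$. Reversing $t$ if necessary, assume $\phi_\ell'(0)>0$. For small $t>0$ there are two solutions $w=w_\ell^\pm(t)$. As $\ell\to\infty$ and $t\to0^+$,
\[
(w_\ell^\pm)^{(j)}(t)=\pm(k_j+o(1))\,\Lambda_p^{-\ell}\mu_p^{\ell/2}\,t^{1/2-j}\qquad(j\ge1),
\]
with constants $k_j\ne0$. Choose the sign and $t_\ell\to0^+$ so that $w_\ell^{(\nu+1)}(t_\ell)\to\alpha(\nu+1)!$. The derivatives of lower order at $t_\ell$ then tend to $0$. Hence the Taylor polynomial of degree $\nu+1$ of $w_\ell-Y$ at $t_\ell$ tends to $0$. Add this polynomial to $Y(t)$ by a small perturbation in the first fold slab. We obtain a homoclinic orbit of the same kind, with $\nu+1$ in place of $\nu$.

\textbf{Step 3:} (Flattening.) When $\nu=r$ we have $Y(t)=O(t^{r+1})$. Subtract $\chi(t/\rho)Y(t)$, where $\chi$ is a cutoff equal to $1$ near $0$. This perturbation has $C^r$ size $O(\rho)$ and places an arc of $W^u(p)$ in $W^s(p)$.
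\end{proof}

Now fix $\vv\in\Sf$. There are an interval $I$, a neighbourhood $V$ of the arc $\{(0,Y,0):Y\in I\}$, and an integer $n_0$ such that $\Phi=F^{n_0}=(\Phi^X,\Phi^Y,\Phi^Z)$ maps $V$ into $U$ and
\begin{equation}\label{flateq}
\Phi^Y(0,Y,0)=0\qquad(Y\in I).
\end{equation}
Take $I$ and $V$ so small that $F^j(\bar V)\cap\bar V=\emptyset$ for $1\le j\le n_0$, that $|Y|$ varies on $V$ by a factor less than $2$, and that all points of $\bar V$ pass through the interior of a fold slab within $n_0$ steps.

\begin{definition}\label{cells}
Let $m$ be a large multiple of $1/\omega$. Put
\[
T=1000rm,\quad S=\Lambda^{-2m},\quad\e=S^2\Lambda^{-2T},\quad S_j=\Lambda^{4j\delta T}S,\quad k=(\Lambda/100)^m .
\]
Fix distinct interior points $Y_1,\dots,Y_J$ of $I$. For $1\le j\le J$ and $|i|\le k/3$, let
\[
Y_{j,i}=Y_j+iS_j,\qquad X_{1,i}=0,\qquad X_{j+1,i}=\mu_p^T\,\Phi^X(0,Y_{j,i},0),
\]
and define the \emph{cell}
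\[
D_{j,i}=\big\{|Y-Y_{j,i}|\le S_j/2,\ \ |X-X_{j,i}|+|Z|\le S_j\Lambda^{-T}\big\}.
\]
A point of $D_{j,i}$ is \emph{undecided} if $Y$ is within $\Lambda^{-3m}$ of $Y_{j,i}\pm S_j/2$. Otherwise it is \emph{decided}.
\end{definition}

By \eqref{const} and the choice of $\Lambda$,
\begin{equation}\label{sizes}
S_{J+3}=\Lambda^{\omega m/2}S,\qquad k\ge\Lambda^{(1-\omega)m},\qquad kS_J\to0 .
\end{equation}
Passing from $S_j$ to $S_{j+1}$ absorbs any factor $CT^C\Lambda^{\delta T}$. A \emph{pseudo-orbit} will mean one with jumps $O(T\sqrt\e)=O(TS\Lambda^{-T})$. By Lemma \ref{noise}, the $\xi$-component of the chain is a pseudo-orbit of the return map as long as the random maps are good.

\begin{lemma}[Cutting and stacking]\label{trap}
There are smooth diffeomorphisms $h_m\to\mathrm{id}$ in $C^r$ such that pseudo-orbits of $F\circ h_m$ issued from $(0,Y_1,0)$ behave as follows.

(1). From $D_{j,i}$, with $j<J$ and $|i|\le k/3-1$, the pseudo-orbit goes in $n_0+T$ steps to some $D_{j+1,i'}$ with $|i'-i|\le1$. The $Y$-coordinate on arrival is determined by the starting point up to $o(S_{j+1})$. A decided point goes to a decided point. No label or dissipative slab is visited.

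(2). From a decided point of $D_{J,i}$ it goes in at most $2T$ steps to some $D_{1,i'}$ with $|i'|\le k/4$. It makes exactly $m$ visits to label slabs and $4\omega m$ visits to the dissipative slab.

In both cases it stays in $K$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} (Homoclinic orbits.) Assign to each $i$ with $|i|\le k/3$ a different sequence of $m$ label families. Using (P4), pull $W^{ss}_{\rm loc}(p)$ back through these families, and then $10rm$ times through the covering family. Put $4\omega m$ dissipative symbols in front of the resulting word. We obtain a word $w_i$ made of dissipative, covering and label symbols, in this order. Its length is $T_2=(4\omega+10r+1)m\le12rm$, and its label part determines $i$. The product $\mu_w$ of the ratios along $w_i$ satisfies
\begin{equation}\label{muw}
\Lambda^{-2T_2}\le\mu_w,\qquad\Lambda^{T_2}\mu_w=\Lambda^{m-4\omega m}100^{10rm}2^{-m}\le\Lambda^{(1-3\omega)m}.
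\end{equation}

By (P4) there is a homoclinic orbit with itinerary $\cdots00\,w_i\,00\cdots$. Fix $n_1$, independent of $m$, so that $n_1$ steps before and after $w_i$ this orbit is well inside $U$. Call these two points $(0,b_i,0)$ and $q_i^0$. Let $\Phi_i=F^{T_2+2n_1}$, defined near the first of them.

From the start of the covering part, the orbit has the same future itinerary as the points of the pulled-back ss-disc. Their differences never enter the unstable cone. So (P3) gives
\begin{equation}\label{near}
|X(q_i^0)|\le C\Lambda^{\delta T}(100/\Lambda)^{10rm}\le\Lambda^{-9rm},\qquad Y(q_i^0)=0 .
\end{equation}
Again by (P3), $W^s(p)$ has a tangent vector $e_i=(1,\sigma_i,0)$ at $(0,b_i,0)$ with $|\sigma_i|\le C$. Its image $e_i'=D\Phi_ie_i$ has zero $Y$-component, and
\begin{equation}\label{Phi}
|e_i'|\le C\Lambda^{\delta T}\mu_w,\qquad\|D\Phi_i\|\le C\Lambda^{T_2+\delta T},\qquad\|D^2\Phi_i\|\le\Lambda^{3T_2}.
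\end{equation}
The last two bounds hold on the ball of radius $\Lambda^{-2T_2}$ about $(0,b_i,0)$. Put
\[
T_1=400rm,\quad T_3=T+(1-2\omega)m-T_1-T_2,\quad t_i=\mu_p^{T_1}\Phi^X(0,Y_{J,i},0),\quad q_i=q_i^0+t_ie_i' .
\]

\textbf{Step 2:} (The perturbation.) Define
\begin{align*}
g_{j,i}(Y)&=\Lambda_p^{-T}\,Y_{j+1,i}-\Phi^Y(X_{j,i},Y,0)\qquad(j<J),\\
g_{J,i}(Y)&=\Lambda_p^{-T_1}\big(b_i+\sigma_i\mu_p^{T_1}\Phi^X(0,Y,0)\big)-\Phi^Y(X_{J,i},Y,0).
\end{align*}
By \eqref{flateq}, these functions have $C^r$ norm at most $\Lambda^{-T/3}$. Let $\chi_{j,i}$ be the indicator of $\{|Y-Y_{j,i}|\le S_j/2\}$, mollified at scale $\Lambda^{-3m}$, and let $g=\sum\chi_{j,i}g_{j,i}$. At most two terms are non-zero at any point, so $\|g\|_{C^r}\le C\Lambda^{3rm-T/3}\to0$.

On $V$, define $h_m$ by $\Phi\circ h_m=\Phi+(0,\chi_V\,g(Y),0)$. Here $\chi_V$ is a fixed cutoff, supported in $V$ and equal to $1$ near the points $(0,Y_j,0)$.

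On the ball of radius $\Lambda^{-6m}/2$ about $q_i$, let $h_m$ be the translation which takes $q_i$ to $(0,\Lambda_p^{-T_3}Y_1,Z(q_i))$. Cut it off in the ball $B_i$ of twice that radius. By \eqref{near} the translation has length at most $2\Lambda^{-9rm}$, so its $C^r$ size is $O(\Lambda^{-3rm})$.

By (P5), any sequence in $K$ which follows $F$ with jumps at most $\Lambda^{-8m}$ and ends in $B_i$ has the same last $m+n_1$ symbols as the orbit of $q_i^0$. The same estimate shows that the balls $B_i$ are pairwise disjoint. They also miss $V$, since $Y\to0$ on them. Hence $h_m\to\mathrm{id}$ in $C^r$.

In Steps 3 and 4 we apply $h_m$ only on arrival in a cell and at the end of $\Phi_i$. Step 5 shows that its support is met at no other time.

\textbf{Step 3:} (Cutting.) Let $\xi=(X,Y,Z)\in D_{j,i}$ with $j<J$. If $\chi_{j,i'}(Y)\ne0$, then $|i'-i|\le1$ and $|X_{j,i'}-X_{j,i}|\le S_j\Lambda^{-T}$. Therefore
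\[
\Phi^Y(\xi)+g(Y)=\Lambda_p^{-T}\sum_{i'}\chi_{j,i'}(Y)\,Y_{j+1,i'}+O(S_j\Lambda^{-T}).
\]
After $T$ further steps of the linear map, with the jumps included, we reach a point with
\[
Y'=\sum_{i'}\chi_{j,i'}(Y)\,Y_{j+1,i'}+o(S_{j+1}),\qquad|X'-X_{j+1,i}|+|Z'|=o(S_{j+1}\Lambda^{-T}).
\]
Also $X_{j+1,i\pm1}-X_{j+1,i}=o(S_{j+1}\Lambda^{-T})$. If $\xi$ is decided, the sum equals $Y_{j+1,i}$. This proves (1).

\textbf{Step 4:} (Stacking.) Let $\xi\in D_{J,i}$ be decided, and let $t=\mu_p^{T_1}\Phi^X(0,Y,0)$. Then $|t-t_i|\le S_{J+1}\Lambda^{-T_1}$. By the choice of $g_{J,i}$, after $n_0+T_1$ steps the pseudo-orbit is at
\[
(0,b_i,0)+t\,e_i+O\big(S_{J+1}\Lambda^{T_1-T}\big).
\]
Apply \eqref{Phi}. The quadratic remainder is $O(\Lambda^{-700rm})$, which is negligible, as are the jumps. So $T_2+2n_1$ steps later the pseudo-orbit is at
\[
q_i+(t-t_i)\,e_i'+O\big(S_{J+2}\Lambda^{T_1+T_2-T}\big).
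\]
The middle term has no $Y$-component, and its size is at most $S_{J+2}\mu_w\Lambda^{-T_1}$. By \eqref{muw}, this bound also dominates the last term. In particular the point lies where $h_m$ is a translation. After this translation and $T_3$ linear steps, \eqref{sizes} and \eqref{muw} give
\begin{align*}
|Y-Y_1|&\le S_{J+3}\Lambda^{(1-2\omega)m}=o(kS_1),\\
|X|+|Z|&\le S_{J+3}\,\mu_w\Lambda^{-T_1-T_3}+CTS\Lambda^{-T}\le S_{J+3}\Lambda^{-\omega m-T}+CTS\Lambda^{-T}\le S_1\Lambda^{-T}.
\end{align*}
This proves (2).

\textbf{Step 5:} (No other visits to the support.) Extend the sequence just described by the backward orbit of $(0,Y_1,0)$. It follows $F$ with jumps at most $\Lambda^{-8m}$. Label symbols occur only at the ends of the words $w_i$. By Step 2, the balls $B_i$ are therefore met only at the intended times.

The set $V$ is avoided during the $n_0$ steps after a cell, by its choice. It is avoided during a linear passage leading to a cell, because $|Y|$ is then too small. At all other times the next $n_0$ symbols contain no fold, so the point is not in $V$.
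\end{proof}

Let $\vv_m=\vv_{h_m}$ be given by \eqref{realize}, and let $s_m=1/(2\e)$ with $\e$ as in Definition \ref{cells}. A \emph{cycle} of the chain of $(\vv_m,\e)$ starts in a cell $D_{1,i}$ with $|i|\le k/4$. It consists of $J-1$ passages of type (1) and one of type (2). It \emph{succeeds} if all its maps are good and the point in the $J$-th cell is decided. A new cycle then starts.

\begin{lemma}\label{loss}
Given the past, a cycle fails with probability at most $2\e^2$.
\end{lemma}

\begin{proof}
A cycle has at most $2JT$ steps, so all its maps are good except with probability $o(\e^2)$. Decided points stay decided. Hence any other failure requires an undecided arrival at each of the stages $2,\dots,J$.

Consider one passage of type (1). Condition on the chain up to the end of its first $n_0$ steps, and on its last $T-1$ maps. The one remaining map is independent of these data. It produces a point with density at most $C\e^{-d/2}$ which, if the map is good, lies in a given ball of radius $CT\sqrt\e$.

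By Lemma \ref{trap}(1), the points of this ball can reach only one undecided interval, whose length is $2\Lambda^{-3m}$. By (P3) and Lemma \ref{noise}, two points of the ball that differ only in $y$ have final $Y$-coordinates at least $C^{-1}\Lambda^{(1-\delta)T}$ times as far apart. So the points which arrive undecided meet each line parallel to the $y$-axis in a set of length at most
\[
C\Lambda^{-3m-(1-\delta)T}=C\sqrt\e\,\Lambda^{\delta T-m}.
\]
The conditional probability of an undecided arrival through good maps is thus at most $CT^{d-1}\Lambda^{\delta T-m}\le\Lambda^{-m/2}$. The product over the $J-1$ passages is at most $\Lambda^{-(J-1)m/2}=\Lambda^{-4T-8m}=\e^2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{upper}:} The density is Lemma \ref{flat}, and $\vv_m\to\vv$ in $C^r$ by Lemma \ref{trap} and \eqref{realize}. By \eqref{up}, Lemma \ref{trap} and \eqref{const}, along a successful cycle
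\[
\int\big(c-c_*-\tfrac\eta2\big)\,dt\le4\bar cJT+4\omega m\,\bar cA'-\tfrac38\eta Am\le\big(\tfrac18+\tfrac18-\tfrac38\big)\eta Am<0 .
\]
Suppose that $\lD(s_m,\vv_m)>c_*+\frac34\eta$. A cycle lasts longer than one unit of time, so $\int(c-\lD)\,dt\le-\eta/4$ along each successful cycle. Start at $\zeta_0=(0,Y_1,0)$, and apply optional stopping to \eqref{FK} after $l$ cycles. By Lemma \ref{loss},
\[
\varphi(\zeta_0)\ge(1-2\e^2)^l\,e^{\e\eta l/4}\,\min_{\hat Q}\varphi .
\]
For large $m$ the right-hand side tends to infinity with $l$. This contradiction proves the theorem.\qed

\section{Proof of Theorem \ref{main}}

It remains to combine the two estimates. For this we need continuity with respect to the field.

\begin{lemma}\label{cont}
For fixed $s$, both $\lN(s,\vv)$ and $\lD(s,\vv)$ are continuous in $\vv\in\mathfrak X^1$.
\end{lemma}

\begin{proof}
Let $\vv_j\to\vv$. The coefficients are bounded, so the principal eigenvalues are bounded. By $W^{2,p}$ estimates, the positive eigenfunctions with maximum $1$ are precompact in $C^1(\bar\Omega)$. Any limit is a non-negative, non-zero eigenfunction for $\vv$, so its eigenvalue is the principal one.
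\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}:} For $l\in\mathbb N$ define
\begin{align*}
\mathcal G_l^+&=\{\vv\in\mathcal U\cap\mathfrak X^r:\ \lN(s,\vv)>c^*-\eta\ \text{ for some }s>l\},\\
\mathcal G_l^-&=\{\vv\in\mathcal U\cap\mathfrak X^r:\ \lD(s,\vv)<c_*+\eta\ \text{ for some }s>l\}.
\end{align*}
These sets are open by Lemma \ref{cont}. By Theorem \ref{lower}, $\mathcal G_l^+$ contains the dense set $\Si$. By Theorem \ref{upper}, $\mathcal G_l^-$ is dense. Baire's theorem shows that
\[
\mathcal R=\bigcap_l\big(\mathcal G_l^+\cap\mathcal G_l^-\big)
\]
is a dense $G_\delta$ subset of $\mathcal U\cap\mathfrak X^r$. Its elements satisfy the two inequalities of the theorem. The last assertion follows from $\lN\le\lambda\le\lD$ and the continuity of $\lambda$ in $s$.\qed

\end{document}
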